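\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\widetilde{O}}

\title{Finding Triangles and Shortest Cycles\\ in Segment Intersection Graphs in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cycle problems in the intersection graph of $n$ line segments in the plane, and give deterministic algorithms that are optimal up to logarithmic factors:
\begin{itemize}
\item We find a 3-cycle in $O(n\log^{O(1)}n)$ time. The previous bound, due to Chan (SODA 2023), was $O(n^{1.408})$.
\item We compute the girth in $O(n\log^{O(1)}n)$ time, answering a question from the same paper. The previous bound, due to Chan and Yu (2026), was $O(n^{1.483})$ expected time.
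\end{itemize}
The techniques include a fast coloring of $C_3$-free segment graphs, an interleaving argument for segments crossing a line, and greedy tree packing. Neither algorithm uses matrix multiplication. We also show that a certain 9-vertex subgraph is as hard to detect among segments as a 3-cycle is in general sparse graphs. So a near-linear bound for all fixed subgraphs would require a breakthrough for general graphs.
\end{abstract}

\section{Introduction}

Given $n$ line segments in the plane, a textbook sweep decides in $O(n\log n)$ time whether some \emph{two} of them cross. How fast can we decide whether some \emph{three} of them pairwise cross? This is the problem of finding a 3-cycle ($C_3$) in the \emph{intersection graph}, which has a vertex for each segment and an edge for each intersecting pair. The graph can have quadratically many edges even when it has no $C_3$. More generally, how fast can we compute its \emph{girth}, the length of a shortest cycle?

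For planar graphs the girth can be computed in linear time~\cite{ChangL13}, and for disk intersection graphs in $O(n\log n)$ time~\cite{Kaplan19}. For segments, the known bounds have had fractional exponents inherited from matrix multiplication.

\paragraph{Previous work.}
Two papers address these questions directly.
\begin{itemize}
\item Chan~\cite{Chan23} reduced $C_3$ for segments to $C_3$ in a general graph with $\OO(n)$ edges.\footnote{We write $\OO$ to suppress polylogarithmic factors, and $\omega$ for the matrix multiplication exponent. Numerical exponents are quoted as they appear in the cited papers.} With the algorithm of Alon, Yuster, and Zwick~\cite{AYZ97}, this takes $\OO(n^{2\omega/(\omega+1)})\le O(n^{1.408})$ time, which is no better than $n^{4/3}$ even if $\omega=2$. He also found $C_4$ in $\OO(n)$ time and longer even cycles in $O(n^{1.187})$ time. He computed the girth in $\OO(n^{3/2})$ time using separators, and asked whether near-linear time is possible.
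\item Chan and Yu~\cite{ChanYu26} lowered the bound for girth to $O(n^{1.483})$ expected time, using bounded-difference min-plus products. Their result extends to connected semialgebraic sets of constant complexity.
\end{itemize}
In combinatorial geometry, $C_3$-free segment graphs are known to be colorable with $O(\log n)$ colors~\cite{McG00}; see~\cite{FoxP12,Suk14} for generalizations. Segment graphs without a fixed biclique are known to be sparse and to have small separators~\cite{FoxP08,MustafaP16}.

\paragraph{New results.}
We solve both problems in $\OO(n)$ time; see Table~\ref{tbl}. For axis-aligned boxes in 3D, finding $C_3$ is as hard as in general sparse graphs~\cite{Chan23}. Our result shows that the detour through general graphs is unnecessary for segments.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|ll|}\hline
problem & previous bound & new bound & ref.\\\hline
$C_3$ & $O(n^{1.408})$ \cite{Chan23} & $\OO(n)$ & Thm.~\ref{thm:C3}\\
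girth & $O(n^{1.483})$ expected \cite{ChanYu26} & $\OO(n)$ & Thm.~\ref{thm:girth}\\
girth, if there is no $C_3$ & $O(n^{1.483})$ expected \cite{ChanYu26} & $O(n\log^3 n)$ & Thm.~\ref{thm:girth}\\\hline
the 9-vertex pattern $Y_3$ & & as hard as sparse $C_3$ & Thm.~\ref{thm:lb}\\\hline
\end{tabular}
\caption{Results for the intersection graph of $n$ line segments in $\R^2$.}\label{tbl}
\end{table}

Along the way we record that any fixed bipartite subgraph, such as an even cycle, can be found in $O(n\log n)$ time (Lemma~\ref{lem:bip}). This is better than the bound for even cycles in~\cite{Chan23}, but it follows quickly from known results, and we claim no novelty for it. It is then natural to hope that \emph{every} fixed subgraph can be found in near-linear time. We show that this would give a near-linear algorithm for $C_3$ in arbitrary sparse graphs, and an $\OO(m)$-time algorithm for $k$-clique in $m$-edge graphs for every constant $k$.

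\paragraph{Techniques.}
In Section~\ref{sec:color}, we either find a $C_3$ or split the input into polylogarithmically many families of disjoint segments. The number of families is worse than in~\cite{McG00}, but the construction takes near-linear time.

In Section~\ref{sec:C3}, we find a $C_3$ in the union of three such families. After divide-and-conquer, we need two segments that cross on the left of a vertical line and have a common neighbor on its right. We replace the common-neighbor condition by two inequalities, using one precomputed number per segment. Thus we never compute the relation ``has a common neighbor'', which is where matrix multiplication entered before. The inequalities have the same form as adjacency in max point-tolerance graphs~\cite{MPT17}.

Section~\ref{sec:exp} handles girth 4, 5, and 6. In Section~\ref{sec:girth}, we handle larger girth without separators. Euler's formula lets us construct a collection of spanning trees such that a shortest cycle has at most two edges outside one of them. This is modeled on Karger's minimum cut algorithm~\cite{Karger00}, with cycles in place of cuts. In a planar graph the two problems are dual. Segment graphs need not be planar, but they satisfy the one counting inequality that the method needs.

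The short reduction comes first, in Section~\ref{sec:lb}.

\section{A Conditional Lower Bound}\label{sec:lb}

For $k\ge3$, let $Y_k$ be the graph obtained from $K_k$ by adding, for each edge, $k-1$ new vertices that form a $(k+1)$-clique with the two ends of that edge. The graph $Y_3$ has 9 vertices. Subgraphs in this paper need not be induced.

\begin{theorem}\label{thm:lb}
Let $k\ge3$ be a constant. Detecting a $k$-clique in a graph with $m$ edges reduces, in $O(m)$ time, to detecting $Y_k$ in the intersection graph of $O(m)$ line segments.
\end{theorem}
\begin{proof}
Let the given graph $G$ have vertices $1,\ldots,n$, with $n\le 2m$. For $1\le i\le k$ and $1\le u\le n$, create a \emph{big} segment
\[ s_{i,u}:\quad y=ix+u+\frac{i^2}{2k^3},\qquad |x|\le n+1. \]
Take three big segments with distinct slopes $i,j,l$ and intercepts $b_i,b_j,b_l$. The vertical distance from the crossing of the first two to the third is
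\[ |(j-l)b_i+(l-i)b_j+(i-j)b_l|\,/\,|i-j|. \]
The expression in the numerator is an integer plus $\pm(i-j)(j-l)(l-i)/(2k^3)$, so its absolute value is at least $1/(2k^3)$. Hence the crossing of two big segments is at distance $\Omega(1)$ from all other big segments.

For each $i<j$ and each ordered pair $(u,v)$ adjacent in $G$, draw $k-1$ \emph{tiny} segments with new, distinct slopes through $s_{i,u}\cap s_{j,v}$. Make them so short that they meet only one another, $s_{i,u}$, and $s_{j,v}$. Call these $k+1$ segments a \emph{gadget}. All crossings are transversal, so a small perturbation can put the segments in general position.

The big segments alone have no $(k+1)$-clique, and a tiny segment has exactly $k$ neighbors. So the $(k+1)$-cliques are precisely the gadgets, and a tiny segment lies in only one. In a copy of $Y_k$, each of the $k$ original vertices lies in at least two $(k+1)$-cliques and is therefore big. Any two of these big segments share a gadget, so their second indices form a $k$-clique of $G$. Conversely, a clique $u_1,\ldots,u_k$ of $G$ yields a copy of $Y_k$ on $s_{1,u_1},\ldots,s_{k,u_k}$.
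\end{proof}

\section{Preliminaries}

We work in the real RAM. We assume general position: no segment is vertical, no two are parallel, no three are concurrent, no endpoint lies on another segment, and all endpoints and crossings have distinct $x$-coordinates. The appendix explains why this loses nothing for $C_3$ and girth. Our auxiliary vertical lines avoid all endpoints and crossings.

We write $e(s)$ for the $x$-coordinate of the right endpoint of $s$. When a vertical line $\ell$ is understood, $y(s)$ is the height at which $s$ meets $\ell$. A family is \emph{disjoint} if no two of its segments cross.

We need one result from Chan's paper. A \emph{biclique cover} of a graph is a list of pairs of vertex sets $(A_i,B_i)$ such that the edge set is the union of the sets $A_i\times B_i$. Its size is $\sum_i(|A_i|+|B_i|)$.

\begin{lemma}[{\cite[Lemma~4.5]{Chan23}}, building on \cite{CEGS94}]\label{lem:cover}
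For $n$ line segments in $\R^2$, there is an $\OO(n)$-time algorithm that returns either a $3$-cycle or a biclique cover of size $\OO(n)$ of the intersection graph.
\end{lemma}

\begin{corollary}[neighbor queries]\label{cor:query}
Suppose that each of $n$ segments has a label in $\R^d$ and an axis-aligned query box in $\R^d$, where $d$ is a constant. In $\OO(n)$ time we can either find a $3$-cycle or do the following for every segment $s$: among the neighbors of $s$ whose labels lie in the box of $s$, report one with the largest last coordinate, or report that there is none.
\end{corollary}
\begin{proof}
For each biclique $(A_i,B_i)$, store the labels of $B_i$ in a range tree~\cite{deBerg} and answer a range maximum query for each member of $A_i$. Do the same with $A_i$ and $B_i$ exchanged. Keep the best answer for each segment.
\end{proof}

We also apply this corollary to subfamilies, and to segments clipped to one side of a vertical line. Whenever it returns a 3-cycle, the whole search for a 3-cycle stops; we will not mention this outcome again.

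Finally, the standard interval tree~\cite{deBerg} gives the following.

\begin{lemma}\label{lem:interval}
In $O(n\log n)$ time, $n$ closed intervals can be partitioned into $O(\log n)$ \emph{levels}, and each level into \emph{groups}, so that the intervals of a group have a common point, and intervals in different groups of one level are disjoint.
\end{lemma}

\section{Technique 1: Coloring}\label{sec:color}

\subsection{Grounded segments}

We start with segments whose left endpoints lie on a common vertical line.

\begin{lemma}\label{lem:ground}
Given $n$ segments with left endpoints on a vertical line $\ell$, in $\OO(n)$ time we can either find a $3$-cycle or partition them into $O(\log n)$ disjoint families.
\end{lemma}
\begin{proof}
Draw an arc $s\to t$ if $s$ crosses $t$ and $e(s)<e(t)$. Then the vertical order of $s$ and $t$ at $x=e(s)$ is the reverse of their order on $\ell$. We do not list the arcs. All tests below are neighbor queries, with labels made from $y(\cdot)$ and $e(\cdot)$.

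Suppose that $s\to t$ and $s\to t'$ with $y(t')<y(s)<y(t)$. At $x=e(s)$, the segment $t$ is below $s$ and $t'$ is above $s$. So $t$ crosses $t'$, and we have a 3-cycle. Assume that this never happens. Let $S^+$ consist of the segments having an out-neighbor that is higher on $\ell$, and let $S^-$ be the rest. Every arc within $S^+$ goes up, and every arc within $S^-$ goes down. We give the two sets separate colors. By symmetry, it suffices to treat $S^+$, and from now on we ignore all other segments.

Let $\mathrm{top}(s)$ be the out-neighbor of $s$ that is highest on $\ell$, or $s$ itself if there is none. Apply Lemma~\ref{lem:interval} to the intervals $I(s)=[y(s),y(\mathrm{top}(s))]$. If $s\to t$, then $y(t)\in I(s)\cap I(t)$. So no arc joins different groups of one level.

We claim that a path $s\to t\to u$ within one group yields a 3-cycle. Let $w=\mathrm{top}(s)$. Since $I(s)$ meets $I(u)$, we have $y(s)<y(t)<y(u)\le y(w)$. There are two cases:
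\begin{itemize}
\item {\sc Case 1:} $s$ crosses $u$. Then $stu$ is a 3-cycle.
\item {\sc Case 2:} $s$ does not cross $u$; in particular $u\ne w$. At $x=e(s)$, the segment $u$ is above $s$, and $s$ is above $w$. So $u$ and $w$ cross to the left of $e(s)$. As arcs go up, we have $u\to w$, and hence $e(s)<e(t)<e(u)<e(w)$. At $x=e(t)$, the segment $t$ is above $u$, and $u$ is above $w$. Since $y(t)<y(w)$, it follows that $t$ crosses $w$. Thus $tuw$ is a 3-cycle.
\end{itemize}

In each group, mark the segments that have an out-neighbor in the group. If a marked segment has a marked out-neighbor in its group, the claim gives a 3-cycle. Otherwise the marked segments of a level form a disjoint family, and so do the unmarked ones.
\end{proof}

\subsection{Arbitrary segments}

\begin{lemma}\label{lem:color}
Given $n$ line segments in $\R^2$, in $\OO(n)$ time we can either find a $3$-cycle or partition them into $O(\log^3 n)$ disjoint families.
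\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:interval} to the $x$-projections. The segments of a group all cross one vertical line. Cut them at this line, and apply Lemma~\ref{lem:ground} to the right pieces and, after reflection, to the left pieces. Color each segment by its level and the colors of its two pieces. Segments in different groups of one level do not cross, so this coloring is proper.
\end{proof}

\section{Technique 2: Interleaving}\label{sec:C3}

\subsection{A test for a common neighbor}

Fix a vertical line $\ell$ and three disjoint families $A,B,C$ such that
\begin{equation}\label{eq:setup}
\text{all segments of $A\cup B$ cross $\ell$, and all slopes in $C$ are smaller than all slopes in $B$.}
\end{equation}
Say that $c\in C$ \emph{links} $a\in A$ and $b\in B$ if $c$ crosses both of them to the right of $\ell$. The next lemma is the heart of the algorithm. For a pair $a,b$ crossing to the left of $\ell$, we need not find a link between $a$ and $b$ themselves. It is enough that each of them has a link reaching at least as far as the other.

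\begin{lemma}\label{lem:interleave}
Assume \eqref{eq:setup}. Let $a,a'\in A$ and $b,b'\in B$ satisfy $y(a')\le y(a)<y(b)\le y(b')$. Suppose that $a$ crosses $b$ to the left of $\ell$, that $c$ links $a$ and $b'$, and that $c'$ links $a'$ and $b$. Then some three of $a,a',b,b',c,c'$ form a $3$-cycle.
\end{lemma}
\begin{proof}
Suppose not. Then none of the pairs $(a,b')$, $(a',b)$, $(c,b)$, $(c',a)$ cross. In particular, $a\ne a'$, $b\ne b'$, and $c\ne c'$, so these three pairs do not cross either.

Consider only the half-plane to the right of $\ell$, and view segments as partial functions of $x$. Wherever both functions being compared are defined, we have
\[ a'<a,\qquad a<b,\qquad b<b',\qquad a<b',\qquad a'<b. \]
Let $x_1,x_2,x_3,x_4$ be the $x$-coordinates of $c\cap b'$, $c\cap a$, $c'\cap b$, $c'\cap a'$, respectively.

\emph{Step 1: $x_1<x_2$ and $x_3<x_4$.}
If $x_2\le x_1$, then $c=a<b'$ at $x_2$. Since $c$ has smaller slope than $b'$, it cannot meet $b'$ at $x_1$, a contradiction. Likewise, if $x_4\le x_3$, then $c'=a'<b$ at $x_4$, and $c'$ cannot meet $b$ at $x_3$.

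\emph{Step 2: $x_3<x_2<x_4$.}
If $e(b)\ge x_2$, then $b$ is defined on $[x_1,x_2]$, with $c=b'>b$ at $x_1$ and $c=a<b$ at $x_2$. Then $c$ would cross $b$. Hence $x_3\le e(b)<x_2$. If $e(a)\ge x_4$, then $a$ is defined on $[x_3,x_4]$, with $c'=b>a$ at $x_3$ and $c'=a'<a$ at $x_4$. Then $c'$ would cross $a$. Hence $x_2\le e(a)<x_4$.

\emph{Step 3: $c'>c$ wherever both are defined.}
Both $c'$ and $a$ are defined on $[x_3,x_2]$. They do not cross, and $c'=b>a$ at $x_3$. So $c'>a=c$ at $x_2$. The assertion follows since $c$ and $c'$ do not cross.

Both $c$ and $c'$ are defined at $\max\{x_1,x_3\}$, and we obtain a contradiction there:
\begin{itemize}
\item {\sc Case 1:} $x_1\le x_3$. We have $c=b'>b$ at $x_1$, and $c$ does not cross $b$. So $c>b=c'$ at $x_3$.
\item {\sc Case 2:} $x_3<x_1$. We have $c'=b<b'$ at $x_3$, and $c'$ has smaller slope than $b'$. So $c'<b'=c$ at $x_1$.\qedhere
\end{itemize}
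\end{proof}

\begin{lemma}\label{lem:line}
Assume \eqref{eq:setup}, and let $n=|A|+|B|+|C|$. Suppose that there is a linked pair $a^*\in A$, $b^*\in B$ with $y(a^*)<y(b^*)$ that crosses to the left of $\ell$. Then we can find a $3$-cycle in $\OO(n)$ time.
\end{lemma}
\begin{proof}
For $a\in A$ and $b\in B$, define
\[ F(a)=\max\{y(b'): \text{$a$ and $b'$ are linked}\},\qquad
   H(b)=\min\{y(a'): \text{$a'$ and $b$ are linked}\}, \]
and discard the segments of $A\cup B$ that have no link. We compute $F$, with witnesses, by two rounds of neighbor queries on the segments clipped to the right of $\ell$. First, each $c\in C$ finds its neighbor in $B$ with the largest $y(\cdot)$. Then each $a\in A$ takes the largest of these values over its neighbors in $C$. We compute $H$ in the same way.

Now clip $A\cup B$ to the left of $\ell$, and look for a crossing pair $a\in A$, $b\in B$ with
\[ y(a)<y(b)\le F(a)\qquad\text{and}\qquad H(b)\le y(a). \]
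This is one more round of neighbor queries, in which $b$ has label $(y(b),H(b))$. The pair $(a^*,b^*)$ qualifies, so some pair $(a,b)$ is found. Together with the witnesses for $F(a)$ and $H(b)$, it satisfies the hypothesis of Lemma~\ref{lem:interleave}. We test all triples among these at most six segments.
\end{proof}

\subsection{$C_3$ in 2D segment intersection graphs}

\begin{theorem}\label{thm:C3}
There is a deterministic $\OO(n)$-time algorithm that finds a $3$-cycle in the intersection graph of $n$ line segments in $\R^2$, or reports that none exists.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:color} and try all $O(\log^9 n)$ triples of families. It thus suffices to solve the problem for the union of three disjoint families. Suppose that they contain a 3-cycle, and let $\Delta$ be the geometric triangle whose vertices are its three crossings.

Build a balanced binary tree of vertical slabs, whose root is the plane and whose leaves contain one endpoint each. A segment meeting a slab is \emph{short} in it if it has an endpoint inside, and \emph{long} otherwise. For a slab $\tau$, let $S_\tau$ be the set of segments that meet $\tau$ and are short in the parent of $\tau$. A segment belongs to at most four sets $S_\tau$ per level, so these sets have total size $O(n\log n)$.

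Let $\sigma$ be the smallest slab containing $\Delta$. We give a procedure for each of two cases. The algorithm runs both procedures at every slab.

\begin{itemize}
\item {\sc Case 1:} Some segment of the 3-cycle is long in $\sigma$.
Let $\tau\supseteq\sigma$ be the largest slab in which one of the three segments is long. It is not the root, and all three segments belong to $S_\tau$.

Try each of the three families as the one containing the long segment. Let $L$ be its members in $S_\tau$ that are long in $\tau$, sorted from bottom to top. For any other $s\in S_\tau$, the members of $L$ that $s$ crosses inside $\tau$ form a contiguous range $J(s)$. We find this range by two binary searches. Neighbor queries on $S_\tau\setminus L$ then find a crossing pair $s,t$ with $J(s)\cap J(t)\ne\emptyset$. Such a pair exists because $\Delta\subseteq\tau$, and any such pair forms a 3-cycle with a member of $L$. The time is $\OO(|S_\tau|)$.

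\item {\sc Case 2:} All three segments are short in $\sigma$.
Then $\sigma$ is not a leaf, and the line $\ell$ dividing $\sigma$ passes through $\Delta$. Let $p,q,r$ be the vertices of $\Delta$ from left to right. By trying the four reflections $(x,y)\mapsto(\pm x,\pm y)$, we may assume that $q$ and $r$ are to the right of $\ell$, and that $q$ is above the side $pr$. Let $a^*,b^*,c^*$ be the segments containing $pr$, $pq$, $qr$, respectively. Then
\[ \mathrm{slope}(c^*)<\mathrm{slope}(a^*)<\mathrm{slope}(b^*). \]
The segments $a^*$ and $b^*$ cross to the left of $\ell$ and satisfy $y(a^*)<y(b^*)$, and $c^*$ crosses both to the right of $\ell$. By trying all six assignments, we may assume that $a^*,b^*,c^*$ come from the first, second, and third family.

Build a balanced binary tree on the segments short in $\sigma$, sorted by slope. At each internal node, form three sets:
\begin{itemize}
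\item $A$: the segments of the first family in the node that cross $\ell$;
\item $B$: those of the second family in the child with larger slopes that cross $\ell$;
\item $C$: those of the third family in the child with smaller slopes.
\end{itemize}
Condition \eqref{eq:setup} holds, and we run the algorithm of Lemma~\ref{lem:line}. At the lowest common ancestor of $b^*$ and $c^*$, we have $a^*\in A$, $b^*\in B$, and $c^*\in C$, so a 3-cycle is found. The time is near-linear in the number of segments short in $\sigma$.
\end{itemize}

Summing over all slabs gives $\OO(n)$ time. Both procedures report only actual 3-cycles.
\end{proof}

\section{Technique 3: Bounded Expansion}\label{sec:exp}

To deal with cycles of length 4, 5, and 6, we use two known facts. For every constant $k$:
\begin{itemize}
\item[(a)] There is an integer $c_k$ such that every $K_{k,k}$-free intersection graph of $n$ segments has at most $c_kn$ edges~\cite{FoxP08,MustafaP16}.
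\item[(b)] Given a $K_{k,k}$-free segment intersection graph explicitly, we can test in linear time whether it contains any fixed subgraph.
\end{itemize}
For (b), these graphs and their subgraphs have balanced separators of size $O(\sqrt n)$~\cite{FoxP08}. They therefore form a class of bounded expansion~\cite{DvorakN16}, and on such a class a fixed subgraph can be detected in linear time~\cite{NOdM08}. Fact (b) is also used, for string graphs, in~\cite[Section~6.2]{DLPSXZ23}.

\begin{lemma}\label{lem:bip}
Let $X$ be a fixed graph, and let $G$ be the intersection graph of $n$ given segments. If $X$ is bipartite, or if $G$ is $C_4$-free, we can find a copy of $X$ in $G$, or report that none exists, in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
We first solve the decision problem. If $G$ is $C_4$-free, it has $O(n)$ edges by (a). We list them by a plane sweep~\cite{deBerg} and apply (b).

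Now let $X$ be bipartite with $k$ vertices, so that $X\subseteq K_{k,k}$. Run the sweep, stopping if it finds more than $c_kn$ crossings. If it stops early, the answer is yes by (a). Otherwise, repeatedly delete vertices of degree at most $2c_k$. If some vertices survive, the answer is again yes, by (a) applied to the survivors. If none survive, $G$ is $K_{2c_k+1,2c_k+1}$-free, and (b) applies.

To find a copy, split the segments into $|V(X)|+1$ nearly equal parts. Some part can be deleted while preserving a copy. Identify one with the decision algorithm, delete it, and repeat until $O(1)$ segments remain. The sizes decrease geometrically.
\end{proof}

\section{Technique 4: Tree Packing}\label{sec:girth}

\subsection{Spanning trees that nearly contain a shortest cycle}

For an edge set $F$, let $\mu(F)$ be the number of edges of $F$ outside a maximal forest in $F$. The following inequality is the only geometric ingredient needed for large girth.

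\begin{lemma}\label{lem:euler}
Let $G$ be a segment intersection graph of finite girth $g\ge5$. Every edge set $F$ of $G$ satisfies $\mu(F)\le\rho|F|$, where $\rho=2/(g-2)$.
\end{lemma}
\begin{proof}
By summing over components, we may assume that $F$ is connected and contains a cycle. Let $U$ be its vertex set, let $v=|U|$, and let $h\ge|F|$ be the number of crossings among the segments of $U$.

Form the plane graph $P$ whose vertices are these crossings and whose edges are the pieces of segments between consecutive crossings. A segment with $d$ crossings contributes $d-1$ edges. So $P$ has $h$ vertices and $2h-v\ge h$ edges, and it is connected.

A cycle of $P$ is a simple polygon. Its corners are distinct crossings, that is, distinct edges of $G$, and in order they form a closed trail in $G$. So the polygon has at least $g$ corners, and $P$ has girth at least $g$. Euler's formula gives $2h-v\le\frac{g}{g-2}(h-2)$, which implies $(1-\rho)h\le v-1$. Therefore $(1-\rho)|F|\le v-1$, that is, $\mu(F)=|F|-v+1\le\rho|F|$.
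\end{proof}

Let $G$ be connected with edge set $E$, and put $m=|E|$ and $N=\mu(E)$. We use greedy tree packing, with the standard multiplicative-weights analysis~\cite{PST95,Thorup07}, but we count how often an edge is \emph{left out}. Every edge $f$ has a \emph{load} $\lambda(f)$, initially 0. In each round, take a maximum spanning tree with respect to the loads, and add 1 to the load of every edge outside it.

\begin{lemma}\label{lem:pack}
Let $G$ be a connected segment intersection graph of finite girth $g\ge7$, and let $C^*$ be a shortest cycle. In one of the first $t=\lceil 800(m/N)\ln m\rceil$ rounds, at most two edges of $C^*$ lie outside the tree.
\end{lemma}
\begin{proof}
Let $z(f)=1.1^{\lambda(f)}$ and $\Phi=\sum_f z(f)$. The tree of a round is the output of Kruskal's algorithm for some order $f_1,\ldots,f_m$ of nonincreasing load. Among the first $i$ edges, that algorithm rejects $\mu(\{f_1,\ldots,f_i\})\le\rho i$ of them, by Lemma~\ref{lem:euler}. Setting $z(f_{m+1})=0$, we get
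\[ \sum_{f\text{ rejected}}z(f)\ \le\ \sum_{i=1}^m\big(z(f_i)-z(f_{i+1})\big)\,\rho i\ =\ \rho\Phi. \]
So a round multiplies $\Phi$ by at most $1+0.1\rho$. Initially $\Phi=m$. After $t$ rounds, every edge therefore has load at most $(\ln m+0.1\rho t)/\ln1.1$.

Since $g\ge7$, we have $g\rho\le2.8$. Since $N\le\rho m$, we have $g\le2m/N+2\le4m/N$, and hence $g\ln m\le t/200$. It follows that
\[ \sum_{f\in C^*}\lambda(f)\ \le\ \frac{0.005\,t+0.28\,t}{\ln1.1}\ <\ 3t. \]
The left side is the sum, over all rounds, of the number of edges of $C^*$ outside the tree. One of these $t$ numbers is less than 3.
\end{proof}

\subsection{Cycles with at most two non-tree edges}

\begin{lemma}\label{lem:two}
Let $K$ be a connected multigraph with $O(N)$ edges of positive length, loops allowed, where $N\ge2$. Let $T$ be a spanning tree of $K$, and suppose that some cycle of length $g$ has at most two edges outside $T$. In $O(N\log^2N)$ time, we can find a cycle of length at most $g$.
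\end{lemma}
\begin{proof}
Write $|f|$ for the length of an edge $f$, and $d$ for distance in $T$. Compute a centroid decomposition of $T$. It assigns to each vertex $u$ a set $Z(u)$ of $O(\log N)$ vertices, with their distances from $u$, such that the tree path between any $u$ and $u'$ contains a vertex of $Z(u)\cap Z(u')$. In particular, we can compute the length $|f|+d(u,v)$ of the cycle closed by each non-tree edge $f=uv$, in $O(\log^2 N)$ time per edge.

A cycle with exactly two non-tree edges $f=uv$ and $f'=u'v'$ has length
\[ |f|+|f'|+d(u,u')+d(v,v'), \]
for a suitable naming of their ends. For each non-tree edge $f$, each of its two orientations $(u,v)$, and each $(z,z')\in Z(u)\times Z(v)$, create a record with key $(z,z')$ and value $|f|+d(u,z)+d(v,z')$. Group the $O(N\log^2N)$ records by radix sort. For each key, find the cheapest two records that come from different edges.

The sum of two such values is the length of a closed walk that uses each of the two edges exactly once. This walk contains a cycle, which is no longer than the walk. Conversely, the length displayed above is such a sum, for $z$ on the $u$--$u'$ path and $z'$ on the $v$--$v'$ path. We take the shortest of all the one-edge and two-edge candidates and extract a cycle from it.
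\end{proof}

\subsection{Girth of 2D segment intersection graphs}

\begin{theorem}\label{thm:girth}
There is a deterministic $\OO(n)$-time algorithm that finds a shortest cycle in the intersection graph of $n$ line segments in $\R^2$, or reports that the graph is a forest. If the graph is known to have no $3$-cycle, the time is $O(n\log^3n)$.
\end{theorem}
\begin{proof}
Look for $C_3$ by Theorem~\ref{thm:C3}, and then for $C_4$, $C_5$, and $C_6$, in this order, by Lemma~\ref{lem:bip}. Suppose that none is found. Then the graph has $O(n)$ edges, and we construct it by a plane sweep. Repeatedly delete vertices of degree at most 1, and treat each remaining component $G$ separately. If $G$ is a cycle, there is nothing to do. Otherwise, let $G$ have $m$ edges, and let $N=\mu(E(G))\ge2$.

We cannot afford $\Omega(m)$ time for each round of Lemma~\ref{lem:pack}, so we compress $G$. Cut it at the vertices of degree at least 3 into paths, called \emph{chains}, whose two ends may coincide. Replace each chain $Q$ by a single edge of length $|Q|$. The resulting multigraph $K$ has minimum degree at least 3 and $|V(K)|+N-1$ edges. Thus it has at most $3N$ edges.

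The spanning trees of $G$ are obtained as follows: choose a spanning tree of $K$, and omit one edge from each chain outside it. A maximum spanning tree omits a least-loaded edge of each such chain. Hence the loads along a chain differ by at most 1, and if $Q$ has lost an edge in $c(Q)$ rounds so far, its least load is $\lfloor c(Q)/|Q|\rfloor$. We can therefore simulate a round by computing a maximum spanning tree of $K$ with these weights and updating the counters $c(Q)$. This takes $O(N\log N)$ time. A cycle is a union of chains, so it has the same number of non-tree edges in $K$ as in $G$.

Run $t=\lceil800(m/N)\ln m\rceil$ rounds, apply Lemma~\ref{lem:two} to each tree, and keep the shortest cycle found. By Lemma~\ref{lem:pack}, it is a shortest cycle of $G$. The time is $O(m+tN\log^2N)=O(m\log^3m)$, which sums to $O(n\log^3n)$ over all components.
\end{proof}

\section{Final Remarks}

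Several questions are not settled here.
\begin{itemize}
\item \emph{Logarithmic factors.} The power of $\log n$ in Theorem~\ref{thm:C3} is large, mostly because we try all triples of colors. We do not know whether $C_3$ and girth can be solved in $O(n\log n)$ time.
\item \emph{Other patterns.} Theorem~\ref{thm:lb} says nothing about cliques or odd cycles as patterns. Can $K_4$ or $C_5$ be found in near-linear time? Is $k$-clique fixed-parameter tractable for segments?
\item \emph{Other objects.} Lemma~\ref{lem:euler}, and hence the packing argument, also holds for curves that pairwise cross at most once, with no three through a point. Section~\ref{sec:C3}, however, uses slopes. We do not improve the bound of Chan and Yu~\cite{ChanYu26} for general semialgebraic sets.
\end{itemize}

\appendix
\section{Appendix: Degenerate Inputs}

For $C_3$ and girth, we can reach general position by symbolic perturbation. Rotate the plane so that no segment is vertical. Extend each segment infinitesimally at both ends, turning single points into tiny segments. This preserves the graph, and now any two intersecting segments either cross properly or overlap along a line.

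By sorting along each supporting line, check whether three collinear segments share a point. If so, they form a 3-cycle. If not, the overlap graph on each line is a $C_3$-free interval graph, hence a forest. Root this forest. From the roots down, move each child by a much smaller infinitesimal amount so that it properly crosses its parent inside their former overlap. Collinear segments that did not overlap remain disjoint, and proper crossings persist. A final, still smaller, generic perturbation gives general position with the same graph.

\end{document}
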